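\documentclass[11pt,reqno]{amsart}

\usepackage[top=3cm,bottom=3.5cm,inner=3cm,outer=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\def\eps{\varepsilon}

\begin{document}

\title{Cycle partition number for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of $p$ in which the Erd\H{o}s--Gy\'arf\'as--Pyber theorem holds in the random graph. If $r\ge 2$ and $np^r=\Omega(\log n)$, then w.h.p.\ every $r$-colouring of the edges of $G(n,p)$ admits a partition of the vertices into a bounded number of monochromatic cycles. This is known to fail when $np^r=o(\log n)$. For $p\ge(\log n/n)^{1/r}$ we use $O(r^4\log r)$ cycles.

Such partitions were previously known, by work of Lang and Lo, only down to densities of about $n^{-1/2r}$. Our result also strengthens a theorem of Kor\'andi, Mousset, Nenadov, \v{S}kori\'c and Sudakov, who covered the vertices by boundedly many possibly intersecting cycles when $p\ge n^{-1/r+\eps}$.
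\end{abstract}

\maketitle

\section{Introduction}

Many Ramsey properties of the complete graph survive in a sparse random graph, and a basic problem is to find the density at which they are lost.

Gerencs\'er and Gy\'arf\'as \cite{gg} proved that every $2$-colouring of the edges of $K_n$ has a monochromatic path on at least $2n/3$ vertices. Letzter \cite{letzter} showed that, asymptotically, the same holds w.h.p.\ in $G(n,p)$ as soon as $pn\to\infty$. The paper \cite{gg} also observes that two monochromatic paths suffice to cover \emph{all} the vertices. This led to the theorem of Erd\H{o}s, Gy\'arf\'as and Pyber \cite{egp} that every $r$-coloured complete graph can be partitioned into $O(r^2\log r)$ monochromatic cycles, a bound improved to $O(r\log r)$ for large $n$ in \cite{grss}. As usual, single vertices and edges count as cycles. We write $\mathrm{cp}_r(G)$ for the least $k$ such that, in every $r$-colouring of the edges of $G$, the vertex set can be partitioned into at most $k$ monochromatic cycles.

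The corresponding problem for random graphs was raised by Kor\'andi, Mousset, Nenadov, \v{S}kori\'c and Sudakov \cite{kmnss}. They proved that for $p\ge n^{-1/r+\eps}$, w.h.p.\ every $r$-colouring of $G(n,p)$ has $O(r^8\log r)$ monochromatic cycles that cover the vertices, and asked whether the cycles can be taken to be disjoint. Lang and Lo \cite{langlo} showed that w.h.p.\ $\mathrm{cp}_r(G(n,p))=O(r^4\log r)$ at the much higher density of roughly $n^{-1/2r}$. We close the gap.

\begin{thm}\label{thm_random}
For every $r\ge2$ and $c>0$ there exists $f(r,c)$ such that if $np^r\ge c\log n$, then w.h.p.\ $\mathrm{cp}_r(G(n,p))\le f(r,c)$. Moreover, $f(r,1)=O(r^4\log r)$.
\end{thm}

The condition on $p$ cannot be weakened, by a construction of Bal and DeBiasio \cite{baldebiasio}. If $np^r=o(\log n)$, then for every fixed $k$ there is w.h.p.\ an independent set $I$ of $k$ vertices, no $r$ of which have a common neighbour. For each vertex outside $I$, give its edges to $I$ distinct colours from $\{1,\dots,r-1\}$, and give all remaining edges colour $r$. No monochromatic component contains two vertices of $I$, so at least $k$ cycles are needed. Thus $(\log n/n)^{1/r}$ is the threshold both for partitions and for covers by boundedly many monochromatic cycles. For the weaker notion of a cover by monochromatic trees, this threshold was established by Buci\'c, Kor\'andi and Sudakov \cite{bks}.

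As in \cite{egp}, we set aside a robustly Hamiltonian monochromatic subgraph, remove long cycles greedily, and cover what is left with the help of the subgraph that was set aside. As in \cite{egp,kmnss,langlo}, this last step uses auxiliary graphs whose edges record common neighbours. The difficulty at the threshold is that $r$ vertices have only $O(\log n)$ common neighbours, all of which may have been used already.

We overcome this by identifying the problematic vertices in advance. We give each vertex a \emph{label}, naming one of $O(r^2)$ monochromatic structures into which it can later be inserted. All but $O(1/p)$ vertices receive a label directly. Labels then spread along edges of the matching colour until no further vertex can be labelled. If $r$ unlabelled vertices have a labelled common neighbour, the colour of its label is typically missing from the $r$ edges joining it to them, so two of these edges have the same colour. The unlabelled vertices therefore carry a dense auxiliary graph, to which we apply the following extension of a theorem of S\'ark\"ozy \cite{sarkozy}.

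\begin{thm}\label{thm_dense}
Let $r,t\ge2$ and let $\Gamma$ be a graph whose vertex set is partitioned into sets $Q,Q'$ with $|Q'|\le |Q|/(8t^2r^2)$. Suppose that for every independent set $I$ of size $t$, all but at most $t$ vertices of $Q\setminus I$ have a neighbour in $I$. Then $\mathrm{cp}_r(\Gamma)=O(t^2r^2\log(tr))$.
\end{thm}

Section \ref{sec_dense} deals with dense graphs and contains the proof of Theorem \ref{thm_dense}. The properties of $G(n,p)$ that we need are collected in Section \ref{sec_properties}, and they are used in Section \ref{sec_long} to find long monochromatic cycles. Theorem \ref{thm_random} is proved in Section \ref{sec_random}, and Section \ref{sec_conclusion} lists some open problems. Logarithms are natural, and we ignore rounding where it plays no role.

\section{Cycle partition number for dense graphs}\label{sec_dense}

We use three known results.

\begin{thm}[P\'osa \cite{posa63}]\label{thm_posa}
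A graph with independence number $\alpha$ can be partitioned into at most $\alpha$ cycles.
\end{thm}

\begin{thm}[S\'ark\"ozy \cite{sarkozy}]\label{thm_sarkozy}
If $r\ge2$ and $\Gamma$ has independence number $\alpha$, then $\mathrm{cp}_r(\Gamma)\le 25(\alpha r)^2\log(\alpha r)$.
\end{thm}

\begin{thm}[Mader \cite{mader}]\label{thm_mader}
A graph with average degree at least $4k$ has a $k$-connected subgraph.
\end{thm}

We also need a form of the Chv\'atal--Erd\H{o}s theorem \cite{ce} with prescribed edges. It follows from the theorem of H\"aggkvist and Thomassen \cite{ht} that any $k$ independent edges in a $(k+1)$-connected graph lie on a common cycle. We include the standard deduction.

\begin{lem}\label{lem_forced}
Let $M$ be a matching in a $\kappa$-connected graph with independence number $\alpha$. If $\kappa>\alpha+|M|$, then some Hamilton cycle contains $M$.
\end{lem}

\begin{proof}
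Let $C$ be a longest cycle containing $M$. Orient it and write $x^+$ for the successor of $x$. Suppose that the graph has a component $K$ after $V(C)$ is deleted, and let $N$ be the set of neighbours of $K$ on $C$. If $x\in N$ and $xx^+\notin M$, then $x^+\notin N$ by maximality. In particular $N\ne V(C)$, so $N$ is a separating set and $|N|\ge\kappa$. Hence more than $\alpha$ vertices $x\in N$ satisfy $xx^+\notin M$, and two of them, $x$ and $y$, have adjacent successors. Replacing $xx^+$ and $yy^+$ by $x^+y^+$ and a path from $x$ to $y$ through $K$ gives a longer cycle containing $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dense}]
Fix an $r$-colouring of $\Gamma$. The hypothesis implies that $\Gamma[Q]$ has independence number at most $2t$. By Theorem \ref{thm_sarkozy} we may assume that $Q'\neq\emptyset$, so $|Q|\ge 2t$.

Let $Q'_0$ be the set of vertices of $Q'$ with fewer than $|Q|/2t$ neighbours in $Q$. Any $t$ of them together have fewer than $|Q|/2\le|Q|-t$ neighbours in $Q$, so they are not independent. Thus $\Gamma[Q\cup Q_0']$ has independence number at most $3t$.

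Partition $Q'\setminus Q'_0$ into sets $Q_1',\dots,Q_r'$ so that each vertex of $Q'_j$ has at least $|Q|/2tr$ neighbours in $Q$ in colour $j$. Form an auxiliary graph on $Q'_j$ by joining two vertices if they have at least $|Q'|$ common neighbours in $Q$ in colour $j$. Given $4tr$ vertices of $Q_j'$, the sizes of their colour-$j$ neighbourhoods in $Q$ add up to at least $2|Q|$. The sizes of the pairwise intersections therefore add up to at least $|Q|$, and one of them is at least $|Q|/(8t^2r^2)\ge|Q'|$. So the auxiliary graph has independence number less than $4tr$.

By Theorem \ref{thm_posa}, the $r$ auxiliary graphs can be partitioned into a total of at most $8tr^2$ single vertices and cycles of length at least three. These cycles have at most $|Q'|$ edges altogether. We can therefore greedily replace their edges by paths of length two, of the appropriate colours, through distinct vertices of $Q$. This covers $Q'\setminus Q_0'$ by disjoint monochromatic cycles of $\Gamma$. The uncovered vertices lie in $Q\cup Q_0'$, and Theorem \ref{thm_sarkozy} partitions them into $O(t^2r^2\log(tr))$ monochromatic cycles.
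\end{proof}

\section{Properties of random graphs}\label{sec_properties}

Adding edges to a graph cannot increase $\mathrm{cp}_r$. So from now on we fix $r\ge2$ and $c>0$, take $n$ to be large, and let
\[
p=(c\log n/n)^{1/r}.
\]
Note that $np^2\ge np^r=c\log n$, and in particular $1/p=o(np)$. Implicit constants may depend on $r$ and $c$, except in bounds on the number of cycles and in \eqref{eq_delta}. We define
\begin{gather*}
t=r+\lceil 40/c\rceil,\qquad \lambda=8+3/c,\qquad \gamma=10^{-6}r^{-2},\qquad \sigma=\frac{\gamma}{10\log(1/\gamma)},\\
\mu=\frac{(3r)^{-1/\sigma}}{3},\qquad \theta=\frac{\mu}{2^{20}r^4\lambda},\qquad
\delta=\begin{cases}(\theta/20)\,e^{-12/(\theta c)}&\text{if }r=2,\\ \theta/20&\text{if }r\ge3.\end{cases}
\end{gather*}
The exact values matter only for counting the cycles, where we use that
\begin{equation}\label{eq_delta}
t=O(r)\quad\text{and}\quad\log(1/\delta)=O(r^2\log^2r)\qquad\text{when }c=1.
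\end{equation}

\begin{lem}\label{lem_properties}
W.h.p.\ $G=G(n,p)$ has the following properties.
\begin{enumerate}[\rm (P1)]
\item If $S,T$ are disjoint and $p|S||T|\ge50n$, then $\frac12p|S||T|\le e(S,T)\le\frac32p|S||T|$.
\item Every set $S$ spans at most $4p|S|^2+2|S|\log n$ edges.
\item Every set $S$ with $|S|\le\sqrt{\log n}/p$ spans at most $|S|\log n/\sqrt{\log\log n}$ edges.
\item Any two vertices have at most $\lambda np^2$ common neighbours.
\item Given $1\le s\le\delta n$ disjoint pairs of vertices and a set $T$ of at most $3s$ further vertices, one of the pairs has fewer than $\theta np^2/2$ common neighbours in $T$.
\item For every set $I$ of $t$ vertices, all but at most $t$ vertices outside $I$ have at least $np^r/2$ neighbours each of which is adjacent to at least $r-1$ vertices of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the standard bounds \cite{jlr} for a binomial random variable $\xi$ with mean $m$:
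\[
\mathbb P(|\xi-m|\ge m/2)\le2e^{-m/12},\qquad \mathbb P(\xi\le m/2)\le e^{-m/8},\qquad \mathbb P(\xi\ge x)\le(em/x)^x.
\]
The last bound is at most $e^{-x}$ if $x\ge8m$.

The first bound and a union bound over at most $3^n$ pairs of sets give (P1). The third shows that a given set of size $s$ violates (P2) or (P3) with probability at most $2n^{-2s}$, and that a given pair violates (P4) with probability at most $n^{-3}$. Union bounds give these three properties.

For (P5), fix the pairs and $T$. The number of choices of a pair and a common neighbour of it in $T$ is binomial with mean at most $3s^2p^2$. It reaches $\theta np^2s/2$ with probability at most $(6e\delta/\theta)^{\theta np^2s/2}\le n^{-6s}$, by the choice of $\delta$; for $r\ge3$ we use that $np^2\ge n^{1/3}$. There are $O(n^{5s})$ choices for the pairs and $T$.

For (P6), let $N_I$ be the set of vertices outside $I$ with at least $r-1$ neighbours in $I$. Its size is binomial with mean $(1+o(1))\binom t{r-1}np^{r-1}\ge(1+o(1))tnp^{r-1}$, which is much larger than $\log n$. So w.h.p.\ $|N_I|\ge\frac23tnp^{r-1}$ for every $I$. Condition on the edges meeting $I$, assuming this bound for $I$, and let $J$ be a set of $t+1$ other vertices. The degrees of the vertices of $J$ into $N_I\setminus J$ are independent binomials with mean at least $tnp^r/2$. Each is less than $np^r/2$ with probability at most $e^{-tnp^r/16}\le n^{-5/2}$. As $n^{2t+1}n^{-5(t+1)/2}=o(1)$, property (P6) follows.
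\end{proof}

For the rest of the paper, $G$ is a graph on a set $V$ of $n$ vertices satisfying (P1)--(P6), and its edges are coloured with $r$ colours. We always apply (P3) in the following form: a set $S$ of size $O(1/p)$ spans $o(|S|\log n)$ edges.

\section{Long cycles in random graphs}\label{sec_long}

The greedy part of the proof relies on a result of Krivelevich.

\begin{thm}[\cite{krivelevich}]\label{thm_krivelevich}
Let $k\ge2$ and let $F$ be a graph with more than $k$ vertices. If every set $S$ with $k/2\le|S|\le k$ has at least $k$ neighbours outside $S$, then $F$ has a cycle of length at least $k+1$.
\end{thm}

\begin{lem}\label{lem_greedy}
Every set $U\subseteq V$ contains $O(r\log(1/\delta))$ disjoint monochromatic cycles that cover all but at most $\delta n/2$ of its vertices.
\end{lem}

\begin{proof}
It suffices to show that a set of $u\ge\delta n/2$ vertices contains a monochromatic cycle of length at least $u/1000r$. By (P1) the set spans at least $pu^2/9$ edges, so it contains a monochromatic subgraph $F$ with minimum degree $d\ge pu/9r$.

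Let $k=\lfloor u/1000r\rfloor$. By (P2), $F$ has more than $k$ vertices. Suppose that a set $S$ with $k/2\le|S|\le k$ has fewer than $k$ neighbours outside $S$ in $F$. Then some set of at most $2k$ vertices spans at least $dk/4$ edges, and (P2) gives $d\le64pk+16\log n$, which is false. So Theorem \ref{thm_krivelevich} applies to $F$.
\end{proof}

Next we give a criterion for a bipartite subgraph of $G$ to be Hamiltonian. The proof uses P\'osa's rotations \cite{posa76}, keeping track of segments of the path as in \cite{ks}.

\begin{lem}\label{lem_hamilton}
Let $\beta=1/25r$ and $m\ge\mu n$. Let $F$ be a bipartite subgraph of $G$ whose parts have the same size, between $m/2$ and $m$. Suppose that $F$ has minimum degree at least $\beta pm$, and that it has an edge between any two sets of size at least $\gamma m$ in different parts. Then $F$ is Hamiltonian.
\end{lem}

\begin{proof}
All neighbourhoods are taken in $F$. For a non-empty subset $S$ of one of the parts, we have
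\begin{enumerate}[(a)]
\item if $|N(S)|\le|S|$, then $|S|\ge\beta m/17>\gamma m$;
\item if $|S|=\Omega(pn)$, then $|N(S)|\ge\beta m/2$.
\end{enumerate}
Indeed, in (a) property (P2) gives $\beta pm|S|\le16p|S|^2+4|S|\log n$. If (b) failed, a set $T\supseteq N(S)$ of size $\beta m/2$ in the other part would satisfy $e(S,T)\ge2p|S||T|$. This contradicts (P1), because $np^2\to\infty$.

If $S$ violates Hall's condition, then so does the set of vertices of the other part that lie outside $N(S)$. By (a) both sets have size at least $\gamma m$, but there is no edge between them. Hence $F$ has a perfect matching. By (b), every component of $F$ has at least $\beta m/2$ vertices in each part, so $F$ is connected.

Let $P$ be a longest path with an even number of vertices such that $F\setminus V(P)$ has a perfect matching $M$, possibly empty. If a path with vertex set $V(P)$ had an end adjacent to a vertex outside $V(P)$, we could extend it by an edge of $M$. So the ends of all such paths have all their neighbours in $V(P)$. It suffices to find a cycle with vertex set $V(P)$. Indeed, if this cycle were not spanning, then by connectivity we could open it and attach an edge of $M$, contradicting the choice of $P$.

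Let $u,v$ be the ends of $P$ and let $k=100/\beta$. Greedily cut $P$ into at most $3k+1$ subpaths, called segments, each containing at most $\lceil2m/k\rceil$ vertices, at most $\lceil|N(u)|/k\rceil$ vertices of $N(u)$ and at most $\lceil|N(v)|/k\rceil$ vertices of $N(v)$. Let $N$ be $N(u)$, or $N(v)$, or any subset of $V(P)$ of size at least $\beta m/2$. Any three segments contain at most $|N|/4$ vertices of $N$. Consequently,
\begin{equation}\label{eq_segment}
\text{given any three segments, another one has at least $|N|/5k$ vertices of $N$ in its interior.}
\end{equation}

We maintain sets $S,T$, a collection of \emph{used} segments, and for each $(x,y)\in S\times T$ a path from $x$ to $y$ with vertex set $V(P)$. We require that the unused segments are subpaths of all these paths, and appear in all of them in the same order and with the same directions. Initially $S=\{u\}$, $T=\{v\}$ and no segment is used.

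To update $S$, choose an unused segment $J$. For every $z\in N(S)$ in the interior of $J$, pick a neighbour $x\in S$ of $z$, and let $z^-$ be the predecessor of $z$ in $J$; this is the same vertex in all the paths. For each $y\in T$, take the path from $x$ to $y$ and reverse its part from $x$ to $z^-$, using the edge $xz$ in place of $z^-z$. We obtain a path from $z^-$ to $y$. In every case the unused segments before $J$ are reversed and those after $J$ are unchanged. So the requirement is preserved if we declare $J$ used and replace $S$ by the set of vertices $z^-$. The set $T$ is updated symmetrically.

Update $S$ twice and then $T$ twice, choosing the segments by \eqref{eq_segment}. Each set has size at least $\beta pm/5k$ after its first update. By (b), it has size at least $\beta m/10k\ge\gamma m$ after its second. As $P$ has an even number of vertices, $S$ and $T$ lie in different parts. There is therefore an edge between them, and it closes a cycle with vertex set $V(P)$.
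\end{proof}

The following lemma provides the subgraph that is set aside. A pair as in its proof could be found with the sparse regularity lemma. We use a density increment instead, in the spirit of \cite{prr}, to keep $\mu$ reasonably large.

\begin{lem}\label{lem_absorber}
There exist $m\ge\mu n$, disjoint sets $X,Y$ with $0.99m\le|X|\le|Y|\le m$, and subsets $X_0\subseteq X$, $Y_0\subseteq Y$ of size at most $0.55m$, with the following property. If $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|=|Y'|\ge m/2$, and $X'\cup Y'$ contains all but at most $pm/100r$ vertices of $X_0\cup Y_0$, then $X'\cup Y'$ is the vertex set of a monochromatic cycle.
\end{lem}

\begin{proof}
By (P1), some colour, say red, has density at least $p/2r$ between two disjoint sets of size $\lfloor n/2\rfloor$. Among all pairs of disjoint sets $X,Y$ with $|X|=|Y|=m\ge\gamma\mu n$, choose one that maximises $dm^\sigma$, where $d$ is the red density of the pair. Then $d\ge p/2r$. Also $d\le3p/2$ by (P1), so $m\ge(3r)^{-1/\sigma}\lfloor n/2\rfloor\ge\mu n$. By maximality and averaging, for $x\ge\gamma$ any subsets of $X$ and $Y$ of size at least $xm$ have red density at most $dx^{-\sigma}$.

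We show that any $S\subseteq X$ and $T\subseteq Y$ of size at least $\gamma m$ have red density at least $d/2\ge p/4r$. By averaging we may assume that $|S|=|T|=\gamma m$. If their density were less than $d/2$, then counting red edges in the four pairs formed by $S$, $X\setminus S$ and $T$, $Y\setminus T$ would give
\[
1<\frac{\gamma^2}2+2\gamma(1-\gamma)\gamma^{-\sigma}+(1-\gamma)^{2-\sigma}
\le\frac{\gamma^2}2+2\gamma(1-\gamma)+\frac{2\gamma^2}9+(1-\gamma)^2+\frac{\gamma^2}5<1.
\]
Here we used $\gamma^{-\sigma}=e^{\gamma/10}\le1+\gamma/9$ and $(1-\gamma)^{-\sigma}\le1+\gamma^2/5$.

Now repeatedly delete from $X\cup Y$ a vertex with fewer than $pm/8r$ remaining red neighbours on the other side. At the first moment when $\gamma m$ vertices have been deleted from one side, they would have red density less than $p/4r$ to what remains of the other side. So this never happens. We keep the names $X,Y$ for the remaining sets, and assume by symmetry that $|X|\le|Y|$.

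Form $X_0\cup Y_0$ by keeping each vertex of $X\cup Y$ independently with probability $1/2$. By Chernoff's bound there is an outcome in which $|X_0|,|Y_0|\le0.55m$ and every vertex of $X\cup Y$ has at least $pm/20r$ red neighbours in $X_0\cup Y_0$ on the other side. For $X',Y'$ as in the statement, the red graph between $X'$ and $Y'$ has minimum degree at least $pm/25r$, and Lemma \ref{lem_hamilton} applies.
\end{proof}

\section{Cycle partition number for random graphs}\label{sec_random}

We now prove Theorem \ref{thm_random}. Let $m,X,Y,X_0,Y_0$ be given by Lemma \ref{lem_absorber}, and let $A,A'$ be disjoint subsets of $X\setminus X_0$, each of size $a=m/5$. The vertices of $A$ will be used to connect other vertices, and those of $A'$ will be used to balance the two sides at the end.

For each colour $j$, let $V_j$ be the set of vertices of $G$ with at least $pa/3r$ neighbours in $A$ in colour $j$. Let $H_j$ be the graph on $V$ in which $u$ and $v$ are adjacent if at least $\theta np^2$ vertices of $A$ are joined to both of them in colour $j$. Put
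\[
k=32r,\qquad \ell=\lceil4000r/\mu p\rceil,
\]
so that $p\ell a/16r\ge50n$.

Fewer than $\ell$ vertices lie outside $V_1\cup\dots\cup V_r$. Indeed, a set $S$ of $\ell$ such vertices would send fewer than $\ell pa/3$ edges to $A\setminus S$, contradicting (P1).

\subsection{Step 1. Labelling all but $O(1/p)$ vertices}

\begin{claim}\label{claim_density}
Let $S_1,\dots,S_k$ be disjoint subsets of $V_j$, each of size at least $\ell$ and $O(1/p)$. Then $H_j$ has density at least $\theta$ between two of them.
\end{claim}

\begin{proof}
Let $A_0=A\setminus(S_1\cup\dots\cup S_k)$, and let $N_i$ be the set of vertices of $A_0$ with at least $p|S_i|/8r$ neighbours in $S_i$ in colour $j$. Since $1/p=o(pa)$, there are at least $pa|S_i|/4r$ edges of colour $j$ between $S_i$ and $A_0$. At least $pa|S_i|/8r$ of them end in $N_i$. It follows that $|N_i|\ge a/16r$, as otherwise $S_i$ and a superset of $N_i$ of size $a/16r$ would violate (P1).

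Thus $\sum_i|N_i|\ge2a$, and so $|N_i\cap N_{i'}|\ge a/k^2$ for some $i\ne i'$. The number of paths of length two and colour $j$ from $S_i$ to $S_{i'}$ through $A$ is at least
\[
\frac a{k^2}\cdot\frac{p^2|S_i||S_{i'}|}{64r^2}\ge\frac{\mu np^2|S_i||S_{i'}|}{2^{19}r^4}=2\lambda\theta np^2|S_i||S_{i'}|.
\]
A non-edge of $H_j$ accounts for fewer than $\theta np^2$ of these paths, and by (P4) an edge accounts for at most $\lambda np^2$. So at least $\theta|S_i||S_{i'}|$ of the pairs are edges.
\end{proof}

In particular,
\begin{equation}\label{eq_independence}
\text{the independence number of $H_j[V_j]$ is less than $k\ell$.}
\end{equation}

\begin{claim}\label{claim_classes}
There exist a number $L$ with $\ell\le L=O(1/p)$, disjoint sets $C_1,\dots,C_q$ with $q\le32r^2$, colours $\chi(1),\dots,\chi(q)$, and subsets $R_i\subseteq C_i\subseteq V_{\chi(i)}$ of size $O(1/p)$, such that
\begin{enumerate}[\rm (i)]
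\item the set $B=V\setminus(C_1\cup\dots\cup C_q)$ has size at most $2rL$;
\item $H_{\chi(i)}[W]$ is $100rL$-connected whenever $R_i\subseteq W\subseteq C_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $K=\lceil1000rk^2/\theta^2\rceil$ and $L_i=K^{rk+1-i}\ell$. For $i=1,2,\dots,rk$ we do the following. Let $U=V\setminus(C_1\cup\dots\cup C_{i-1})$. If $|U\cap V_j|<L_i$ for every $j$, we stop. Otherwise choose a colour $j$ and a set $S\subseteq U\cap V_j$ of size $L_i$.

Splitting $S$ into $k$ nearly equal parts and applying Claim \ref{claim_density}, we see that $H_j[S]$ has average degree at least $\theta L_i/k^2$. By Theorem \ref{thm_mader}, there is a set $R_i\subseteq S$ for which $H_j[R_i]$ is $\kappa_i$-connected, where $\kappa_i=\theta L_i/10k^2\ge\ell$. Put $\chi(i)=j$. Let $C_i$ consist of $R_i$ and of all vertices of $U\cap V_j$ that have at least $\theta|R_i|$ neighbours in $R_i$ in the graph $H_j$.

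If $i<i'$ and $\chi(i)=\chi(i')=j$, then $H_j$ has density less than $\theta$ between $R_i$ and $R_{i'}$. By Claim \ref{claim_density}, each colour is chosen fewer than $k$ times. So the process stops after defining $q<rk$ sets. Let $L=L_{q+1}$. Then $|B|\le rL+\ell\le2rL$, which is (i).

For $i\le q$ we have $\theta\kappa_i\ge\theta^2KL/10k^2\ge100rL$. Hence $H_{\chi(i)}[R_i]$ is $100rL$-connected, and every vertex of $C_i\setminus R_i$ has at least $100rL$ neighbours in it. This gives (ii).
\end{proof}

We give the vertices of $C_i$ the \emph{label} $i$, and call $\chi(i)$ the colour of this label.

\subsection{Step 2. Covering the set $B$}

Let
\[
\tau=\frac{np^r}{256r^2(t+1)^2}=\Omega(\log n).
\]
We extend the labelling as follows. Suppose that an unlabelled vertex $v$ is joined in colour $\chi(i)$ to at least $\tau$ vertices that currently have label $i$. Then we give $v$ the label $i$ and call these vertices its \emph{supports}. Repeat this for as long as possible. Let $B_1$ be the set of vertices of $B$ that receive a label, and let $B_2=B\setminus B_1$.

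Define a coloured graph $\Gamma$ on $B_2$. Two vertices are adjacent if, for some colour $j$, at least $\tau$ labelled vertices are joined to both of them in colour $j$ in $G$. The edge is given one such colour $j$.

\begin{claim}\label{claim_unlabelled}
The graph $\Gamma$ can be partitioned into $O(t^2r^2\log(tr))$ single vertices and monochromatic cycles of length at least three.
\end{claim}

\begin{proof}
Let $Q'$ be the set of vertices of $B_2$ with at least $np^r/8$ neighbours in $G[B_2]$, and let $Q=B_2\setminus Q'$. By (P3), $|Q'|=o(|B_2|)$. It suffices to check the remaining hypothesis of Theorem \ref{thm_dense}, since a cycle consisting of one edge can be split into two vertices.

Let $I$ be an independent set of size $t$ in $\Gamma$, and let $v\in Q\setminus I$ be any vertex other than the at most $t$ exceptions in (P6). In $G$, at least $np^r/2$ vertices $x$ are adjacent to $v$ and to at least $r-1$ vertices of $I$. Fewer than $np^r/8$ of them are unlabelled, because $v\in Q$. No vertex of $I\cup\{v\}$ received a label, so at most $(t+1)q\tau\le np^r/8$ of them are joined to a vertex of $I\cup\{v\}$ in the colour of their own label.

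Each of the remaining vertices $x$, of which there are at least $np^r/4$, sends at least $r$ edges to $I\cup\{v\}$, and these edges avoid the colour of its label. So two of them have the same colour. By the pigeonhole principle, some two vertices of $I\cup\{v\}$ are both joined in the same colour to at least $np^r/(4r(t+1)^2)\ge\tau$ labelled vertices. They are adjacent in $\Gamma$. Since $I$ is independent, one of them is $v$, as required.
\end{proof}

Fix such a partition of $\Gamma$. We make the following choices.
\begin{itemize}
\item For each edge of the cycles in the partition, we choose a labelled vertex that is joined to both its ends in the colour of the edge.
\item For each vertex of $B_1$, we choose two of its supports, called its \emph{children}.
\end{itemize}
All the chosen vertices can be taken to be distinct. To see this, orient the cycles and assign each of their edges to its first vertex. Then every choice belongs to a vertex of $B$, each vertex has at most two choices to make, and each choice has at least $\tau$ options, all adjacent to that vertex in $G$. Suppose that Hall's condition fails for some collection of choices, and let $S$ be the set of vertices they belong to. Then $S$ and all the options form a set of at most $3|S|=O(1/p)$ vertices spanning at least $\tau|S|/2$ edges. This contradicts (P3).

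Let $Z_1$ be the set of vertices chosen for the edges of the cycles, so $|Z_1|\le2rL$. Inserting them into these edges, we partition $B_2\cup Z_1$ into $O(t^2r^2\log(tr))$ monochromatic cycles of $G$.

\begin{claim}\label{claim_paths}
There is a family $\mathcal P$ of at most $2rL$ disjoint paths in $G\setminus Z_1$ whose interiors partition $B_1\setminus Z_1$, such that each path has colour $\chi(i)$ and both ends in $C_i$, for some $i$.
\end{claim}

\begin{proof}
A child has the same label $i$ as its parent, was labelled earlier, and is joined to its parent in colour $\chi(i)$. Every vertex has at most one parent, and no child lies in $Z_1$. So the vertices of $B_1\setminus Z_1$ and their children form a rooted forest. In it, every vertex of $B_1\setminus Z_1$ has two children, and every leaf lies in one of the sets $C_i$.

Take a root and join it to two leaves, descending through each of its children. This gives a path of the required form. Removing its vertices, and discarding isolated leaves, we are left with a forest of the same kind. Repeat until the forest is empty. At most $|B_1|\le2rL$ paths are produced.
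\end{proof}

Let $Z_0$ consist of the ends of the paths in $\mathcal P$ and the vertices of $(R_1\cup\dots\cup R_q)\setminus Z_1$. Put $Z=B\cup Z_0\cup Z_1$, and note that $|Z|=O(1/p)$.

\subsection{Step 3. Covering most of the remaining vertices}

Let $D=\lfloor\delta n/2\rfloor$. Since $\delta n\le m/100$ and $|Z|=o(n)$, we can choose a set $Y'$ with
\[
Y_0\setminus Z\subseteq Y'\subseteq Y\setminus Z,\qquad |Y'|=|X\setminus Z|-2D\ge m/2.
\]
Apply Lemma \ref{lem_greedy} to $V\setminus(Z\cup X\cup Y')$. This gives $O(r\log(1/\delta))$ disjoint monochromatic cycles, which cover this set apart from a subset $W_0$ of size at most $D$. Choose a set $W_1\subseteq A'\setminus Z$ such that
\begin{equation}\label{eq_balance}
2D-2|W_1|-|W_0|-|Z_0|+|\mathcal P|\in\{0,1\}.
\end{equation}
This is possible because $|\mathcal P|\le|Z_0|\le D$ and $|A'\setminus Z|>D$. Let $W=W_0\cup W_1\cup Z_0$. This set is disjoint from $B$ and from $A\setminus Z$.

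\subsection{Step 4. Completing the partition}

Some edges of the graphs $H_j$ may rely on common neighbours in $Z$, and we first discard them. Let $Z^*$ be the set of vertices with at least $\theta np^2/2$ neighbours in $Z$ in $G$. Then $|Z^*|<L$. Otherwise $Z$ and $L$ vertices of $Z^*$ would form a set of size $O(1/p)$ spanning at least $L\theta np^2/4=\Omega(\log n/p)$ edges, contradicting (P3).

Let $H'_j$ be obtained from $H_j$ by deleting the edges with both ends in $Z^*$. For every edge of $H_j'$, at least $\theta np^2/2$ vertices of $A\setminus Z$ are joined to both its ends in colour $j$.

\begin{claim}\label{claim_insert}
There are $q$ disjoint monochromatic cycles in $G$ whose vertex sets partition $W\cup(B_1\setminus Z_1)\cup A_1$, for some set $A_1\subseteq A\setminus Z$ of size $|W|-|\mathcal P|$.
\end{claim}

\begin{proof}
Fix $i$ and let $j=\chi(i)$. The set $W\cap C_i$ contains $R_i\setminus Z_1$, and $|Z_1|\le2rL$. So by Claim \ref{claim_classes}(ii), the graph $H_j[W\cap C_i]$ is $98rL$-connected. After removing $Z^*$ it is still $97rL$-connected, and each removed vertex has at least $97rL$ neighbours in what remains. Hence $H_j'[W\cap C_i]$ is $97rL$-connected. By \eqref{eq_independence}, its independence number is at most $k\ell+L\le33rL$.

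For each path of $\mathcal P$ with ends in $C_i$, add a \emph{special} edge between its ends. The special edges form a matching of size at most $2rL$. By Lemma \ref{lem_forced}, the resulting graph has a Hamilton cycle containing all of them.

Do this for every $i$. The $q$ cycles have $|W|-|\mathcal P|$ non-special edges in total, and by \eqref{eq_balance} this is at most $2D\le\delta n$. For each non-special edge we wish to choose a vertex of $A\setminus Z$ joined to both its ends in the colour of its cycle, using distinct vertices for distinct edges. If this is impossible, then by Hall's theorem there are $s'$ edges whose options all lie in a set $T\subseteq A\setminus Z$ of size less than $s'$. These edges contain a matching of size $s\ge s'/3$. Every pair in the matching has at least $\theta np^2/2$ common neighbours in $T$, and $T$ is disjoint from $W$. This contradicts (P5).

Let $A_1$ be the set of chosen vertices. Insert them into the non-special edges, and replace each special edge by its path in $\mathcal P$. The $i$th cycle becomes a cycle of colour $\chi(i)$ in $G$.
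\end{proof}

The vertices not yet covered are those of $Y'$ and of $X'=X\setminus(Z\cup W_1\cup A_1)$. We have
\[
|X'|-|Y'|=2D-|W_1|-(|W|-|\mathcal P|)\in\{0,1\}
\]
by \eqref{eq_balance}. If the difference is $1$, we remove one more vertex of $A'$ from $X'$ and regard it as a cycle. Now $|X'|=|Y'|\ge m/2$. The only vertices of $X_0\cup Y_0$ missing from $X'\cup Y'$ lie in $Z$, and $|Z|=O(1/p)=o(pm)$. By Lemma \ref{lem_absorber}, $X'\cup Y'$ is the vertex set of a monochromatic cycle.

We have partitioned $V$ into
\[
O\bigl(t^2r^2\log(tr)\bigr)+O\bigl(r\log(1/\delta)\bigr)+32r^2+2
\]
monochromatic cycles. This number depends only on $r$ and $c$, and by \eqref{eq_delta} it is $O(r^4\log r)$ when $c=1$. Theorem \ref{thm_random} follows. \qed

\section{Concluding Remarks}\label{sec_conclusion}

We have not determined how many cycles are needed at the threshold. By \cite{bks}, just above the threshold it takes order $r^2$ monochromatic trees to cover the vertices in the worst case, so the answer lies between $\Omega(r^2)$ and $O(r^4\log r)$. For $c=1$, our proof uses only $O(r^3\log^2r)$ cycles outside the application of Theorem \ref{thm_sarkozy}. An improvement of that theorem for $\alpha=O(r)$ would therefore carry over to random graphs. Is $\mathrm{cp}_r(G(n,p))=O(r^2)$ w.h.p.\ whenever $p\ge(\log n/n)^{1/r}$?

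It is also natural to ask what happens below the threshold, where $\mathrm{cp}_r(G(n,p))$ is unbounded. For $p=n^{-x}$ with $1/r<x<1$, does it have the same order of magnitude as the number of monochromatic trees needed to cover $G(n,p)$?

\end{document}
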